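\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\M}{{\rm M}^1}

\title{Heyde theorem for arbitrary locally compact Abelian groups:\\
necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a second countable locally compact Abelian group, $G=\{x\in X:2x=0\}$,
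and $\alpha$ a topological automorphism of $X$. Consider independent $X$-valued
random variables $\xi_1,\xi_2$ with nonvanishing characteristic functions. We
determine all pairs $(X,\alpha)$ for which the symmetry of the conditional
distribution of $\xi_1+\alpha\xi_2$ given $\xi_1+\xi_2$ forces the distribution
of each $\xi_j$ to be the convolution of a Gaussian distribution and a
distribution on $G$. Nothing is assumed about the tori in $X$ or about
$\Ker(I+\alpha)$. For finite-dimensional groups the criterion is algebraic. In
general it involves a theta function, and two examples show that its elementary
versions fail in infinite dimension. As a consequence we prove Feldman's
conjecture on groups containing the 2-dimensional torus.
\end{abstract}

\section{Introduction}

Our starting point is a theorem of G.~Feldman \cite[Theorem 2.1]{F24}.

\begin{thmA}
Let $X$ be a second countable locally compact Abelian group in which no subgroup
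is topologically isomorphic to $\T^2$. Put $G=\{x\in X:2x=0\}$, and let $\alpha$
be a topological automorphism of $X$ with
\begin{equation}\label{ker}
\Ker(I+\alpha)=\{0\}.
\end{equation}
Then the pair $(X,\alpha)$ has the following property.
\begin{itemize}
\item[\rm(H)] Whenever $\xi_1,\xi_2$ are independent $X$-valued random variables
whose distributions $\mu_1,\mu_2$ have nonvanishing characteristic functions, and
the conditional distribution of $\xi_1+\alpha\xi_2$ given $\xi_1+\xi_2$ is
symmetric, each $\mu_j$ is the convolution of a Gaussian distribution on $X$ and a
distribution on $G$.
\end{itemize}
\end{thmA}

For $X=\R$ this is Heyde's characterization of the Gaussian distribution
\cite{He} in the case of two variables. Feldman also found automorphisms of
$\T^2$ that satisfy (\ref{ker}) but not (H), and he conjectured that the presence
of $\T^2$ is exactly what makes Theorem~A fail
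\cite[Theorem 3.1 and Conjecture 3.4]{F24}.

This article has two aims. The first is to remove both hypotheses of Theorem~A,
the one on $X$ and the one on $\alpha$, and to find all pairs $(X,\alpha)$ with
property (H) (Theorem~\ref{main}). The second is to prove the conjecture
(Theorem~\ref{conj}). The general criterion becomes elementary when $X$ contains
no infinite-dimensional torus (Theorem~\ref{fintorus}). If $X$ is
finite-dimensional and (\ref{ker}) holds, it reads as follows: (H) fails if and
only if the characteristic polynomial of $\alpha$ on the largest torus in $X$ has
an irreducible factor over $\Q$ all of whose roots are negative
(Corollary~\ref{findim}). Section~4 shows that neither simplification extends to
all groups.

Theorem~A was preceded by results for groups without elements of order 2
\cite{F17}, for groups whose connected component has dimension 1 \cite{F23}, and
for $\T^2$ with $I\pm\alpha$ invertible \cite{F05}. Automorphisms violating
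(\ref{ker}) have been studied on particular classes of groups, such as
$\R\times\Z(2)$ and $\R\times\T$ \cite{F20}, and totally disconnected groups
without elements of order 2 \cite{F25}. Those papers also describe the
distributions that occur when (H) fails, a question we do not pursue.

Several ideas come from this literature: the finite difference method, the use
of a Gaussian distribution convolved with a signed measure as a counterexample
\cite{FM,F24}, and a family of distributions on $\R\times\Z(2)$
\cite[Section 2]{F20}. We also use a decomposition lemma from \cite{F24}. To
handle tori we use an inequality of Regev and Stephens-Davidowitz \cite{RS} for
Gaussian sums over lattices, which has no dependence on the dimension. For other
uses of such sums in infinite dimension see \cite{Ba,Bo}.

We take the duality and structure theory of locally compact Abelian groups from
\cite{HR}. Throughout, $X$ is second countable, $Y$ is its character group,
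$(x,y)$ is the value of $y$ at $x$, and $A(X,H)$ is the annihilator of
$H\subset Y$. In particular $G=A(X,2Y)$. We write $a$ for the automorphism of $Y$
adjoint to $\alpha$, and put
\[
\delta=I-a,\qquad K=\Ker(I+\alpha).
\]
The closure of $(I+a)Y$ is the annihilator of $K$. The group $Y$ has an open
subgroup $\R^m\times U$ of at most countable index, where $U$ is compact. Put
$\Delta_hf(y)=f(y+h)-f(y)$, and call $f$ \emph{$H$-invariant} if $\Delta_hf=0$
for all $h\in H$. Recall that a positive definite function $f$ with $f(h)=f(0)$
satisfies $\Delta_hf=0$.

For a distribution $\mu$, let $\hat\mu$ be its characteristic function and
$\bar\mu$ its image under $x\mapsto-x$. Let $E_x$ be the unit mass at $x$, and
$\M(G)$ the set of distributions supported in $G$.

By a \emph{form} we mean a continuous function $\varphi\ge0$ on $Y$ with
$\varphi(u+v)+\varphi(u-v)=2\varphi(u)+2\varphi(v)$. Its polarization
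$\varphi(u,v)=\frac14(\varphi(u+v)-\varphi(u-v))$ is symmetric and biadditive.
The class $\Gamma(X)$ of Gaussian distributions consists of those with
characteristic function $(x,y)e^{-\varphi(y)}$, where $x\in X$ and $\varphi$ is a
form. Since $\varphi(2y)=4\varphi(y)$,
\begin{equation}\label{test}
\mu\in\Gamma(X)*\M(G)\quad\Longrightarrow\quad
|\hat\mu(y)|^4\le|\hat\mu(2y)|,\quad y\in Y.
\end{equation}

A form $\varphi$ determines, up to isometry, a real Hilbert space $\HH$ and a
continuous homomorphism $\iota:Y\to\HH$ such that $\varphi(y)=\pi\|\iota y\|^2$
and the linear span $\EE$ of $\iota(Y)$ is dense. The map $\iota$ is linear on
$\R^m$ and vanishes on $U$. Hence $\iota(Y)$ is a countable union of cosets of
the subspace $\iota(\R^m)$, and $\EE$ has at most countable dimension. For the
same reason the subgroup $2Y+\Ker\iota$ is open, and every linear functional on
$\EE$ gives a continuous function on $Y$.

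\section{Proof of the main theorem}

The statement needs three definitions. We say that $\alpha$ has a \emph{negative
eigenvalue} if $\ell\circ a=t\ell$ for some $t<0$ and some nonzero continuous
homomorphism $\ell:Y\to\R$. We call a form $\varphi$ \emph{admissible} if
\[
\varphi(au,v)=\varphi(u,av),\qquad \varphi(u,au)\le0,\qquad u,v\in Y.
\]
Sums and positive multiples of admissible forms are admissible. If $\varphi$ is
admissible, so are $\varphi^+(y)=-\varphi(y,ay)$ and
$\varphi^-(y)=-\varphi(y,a^{-1}y)$, and $(\varphi^-)^+=\varphi$.

Next, put $\rho(w)=e^{-\pi\|w\|^2}$ on a real Hilbert space $\HH$. For a closed
subgroup $M$ of a finite-dimensional subspace, with Haar measure $dz$, and for an
arbitrary subgroup $S\subset\HH$, define
\[
\theta_M(w)=\frac{\int_M\rho(w+z)\,dz}{\int_M\rho(z)\,dz},\qquad
\Theta_S(w)=\sup_F\theta_{\overline F}(w),\qquad w\in\HH,
\]
where $F$ runs over the finitely generated subgroups of $S$. We say that a form
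\emph{winds} if $\Theta_{\iota(Y)}$ is not identically 1 on $\HH$. The name
reflects the case of a nondegenerate form and $X=\T^n$. There, by Poisson's
formula, $\Theta_{\iota(Y)}$ is the Fourier transform of the law of the winding
numbers of the corresponding Brownian loop.

\begin{theorem}\label{main}
Let $X$ be a second countable locally compact Abelian group and $\alpha$ a
topological automorphism of $X$. The pair $(X,\alpha)$ has property {\rm(H)} if
and only if one of the following conditions holds:
\begin{itemize}
\item[\rm(i)] $K=\{0\}$ and no admissible form winds;
\item[\rm(ii)] $\{0\}\ne K\subset G$ and $\alpha$ has no negative eigenvalue.
\end{itemize}
In case {\rm(ii)} the distributions $\mu_j$ in {\rm(H)} are shifts of
distributions on $G$. If neither condition holds, there is a counterexample to
{\rm(H)} in which both $\mu_1$ and $\mu_2$ lie outside $\Gamma(X)*\M(G)$.
\end{theorem}

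The proof rests on several lemmas. The first two are known.

\begin{lemma}[{\cite[Lemma 16.1]{F08}}]\label{heq}
For independent $\xi_1,\xi_2$ with distributions $\mu_1,\mu_2$, the conditional
distribution of $\xi_1+\alpha\xi_2$ given $\xi_1+\xi_2$ is symmetric if and only if
\begin{equation}\label{heyde}
\hat\mu_1(u+v)\hat\mu_2(u+av)=\hat\mu_1(u-v)\hat\mu_2(u-av),\qquad u,v\in Y.
\end{equation}
\end{lemma}

For forms $\varphi_1,\varphi_2$, the functions $e^{-\varphi_j}$ satisfy
(\ref{heyde}) exactly when $\varphi_1(u,v)+\varphi_2(u,av)=0$ for all $u,v$. This
means that $\varphi_2$ is admissible and $\varphi_1=\varphi_2^+$. Thus the
admissible forms describe the symmetric Gaussian solutions of (\ref{heyde}).

\begin{lemma}[{\cite[Lemma 2.8]{F24}}]\label{cramer}
Suppose that no subgroup of $X$ is topologically isomorphic to $\T$. If a
distribution in $\Gamma(X)*\M(G)$ has a nonvanishing characteristic function,
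then all its convolution factors belong to $\Gamma(X)*\M(G)$.
\end{lemma}

For lattices the next lemma is due to Regev and Stephens-Davidowitz
\cite[Theorem 2.1 and Proposition 4.3]{RS}. We need it for closed subgroups.

\begin{lemma}\label{rs}
Let $M\subset M'$ be closed subgroups of a finite-dimensional subspace of $\HH$. Then
\begin{equation}\label{rsineq}
\theta_M(w)^2\theta_M(z)^2\le\theta_M(w+z)\theta_M(w-z),\qquad w,z\in\HH,
\end{equation}
and $\rho\le\theta_M\le\theta_{M'}$.
\end{lemma}

\begin{proof}
Write $M$ as the orthogonal sum of a subspace and a discrete subgroup $L$. Then
$\theta_M(w)=\theta_L(w_1)\rho(w_2)$, where $w_1$ and $w_2$ are the orthogonal
projections of $w$ onto the span of $L$ and onto the orthogonal complement of
$M$. The first factor satisfies (\ref{rsineq}) by \cite[Theorem 2.1]{RS}, and the
second satisfies it with equality.

It follows that $2\theta_M(w)\theta_M(z)\le\theta_M(w+z)+\theta_M(w-z)$.
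Integrating over $z\in M'/M$ gives
$\theta_M(w)\int_{M'}\rho(z)\,dz\le\int_{M'}\rho(w+z)\,dz$, that is,
$\theta_M\le\theta_{M'}$. Finally, $\theta_{\{0\}}=\rho$.
\end{proof}

Thus $\Theta_S$ is the pointwise limit of the increasing net $\theta_{\overline F}$.

\begin{lemma}\label{period}
Let $\iota$ be a homomorphism from an Abelian group $Y$ to $\HH$, let $H$ be a
subgroup of $Y$, and let $g$ be an $H$-invariant function on $Y$. If
$g(y)\rho(\iota y)$ is positive definite, then so is $g(y)\Theta_{\iota(H)}(\iota y)$.
\end{lemma}

\begin{proof}
Fix finitely many $y_i\in Y$ and $c_i\in\mathbb C$, and put
\[
\Phi(z)=\sum_{i,j}c_i\bar c_j\,g(y_i-y_j)\,\rho(\iota y_i-\iota y_j+z).
\]
Apply the hypothesis to the points $y_i+h_k$, $h_k\in H$, with coefficients
$c_id_k$. We obtain $\sum_{k,l} d_k\bar d_l\Phi(\iota h_k-\iota h_l)\ge0$. So
$\Phi$ is positive definite on $\overline F$ for each finitely generated
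$F\subset\iota(H)$. A continuous integrable positive definite function has a
nonnegative integral. Hence
$\sum_{i,j} c_i\bar c_jg(y_i-y_j)\theta_{\overline F}(\iota y_i-\iota y_j)\ge0$,
and we pass to the limit in $F$.
\end{proof}

Taking $Y=\HH$ and $g=1$, we see that $\Theta_S$ is positive definite. It equals
1 on $S$, and it is continuous because $\rho\le\Theta_S\le1$.

\begin{lemma}\label{dyadic}
Let $S$ be a subgroup of $\HH$ with dense span, and put $S_k=2^{-k}S$. If
$\Theta_S\not\equiv1$, then $\Theta_{S_k}(c)<1$ for some $k\ge0$ and $c\in S_{k+1}$.
\end{lemma}

\begin{proof}
Assume that $\Theta_{S_k}=1$ on $S_{k+1}$ for every $k$. Let $F'\subset S_{k+1}$
be generated by $s_1,\dots,s_n$, and let $C$ be the family of the $2^n$ sums
$\sum\varepsilon_is_i$, $\varepsilon_i\in\{0,1\}$. Take a finitely generated $F$
with $2F'\subset F\subset S_k$. The family $C$ meets all cosets of $\overline F$
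in $\overline F+F'$ equally often. By Lemma~\ref{rs},
\[
\theta_{\overline{F'}}(w)\le\theta_{\overline F+F'}(w)
=\frac{\sum_{c\in C}\theta_{\overline F}(w+c)}{\sum_{c\in C}\theta_{\overline F}(c)}.
\]
The function $\Theta_{S_k}$ is $S_{k+1}$-invariant, so the right side tends to
$\Theta_{S_k}(w)$ as $F$ increases. Hence $\Theta_{S_{k+1}}=\Theta_{S_k}$ for all
$k$. It follows that $\Theta_S=1$ on the dense set $\bigcup_k S_k$, and therefore
everywhere, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{signed}
If a form $\varphi$ winds, there is a continuous $2Y$-invariant function $r>0$ on
$Y$ such that $r(0)=1$, $r(y_0)>1$ for some $y_0$, and $e^{-\varphi}r$ is
positive definite.
\end{lemma}

\begin{proof}
By Lemma~\ref{dyadic} there are $k\ge0$ and $y_0\in Y$ such that, with
$\iota'=2^{-k-1}\iota$, $S=2\iota'(Y)$ and $c=\iota'y_0$, we have
$\vartheta:=\Theta_S(c)<1$. We claim that
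$f=\rho\cdot(1_S+\vartheta^{-1}1_{c+S})$ is positive definite on the group
$S\cup(c+S)$.

It suffices to prove this on $F\cup(c+F)$, where $F\subset S$ is finitely
generated and contains $2c$. Put $M=\overline F$ and $M'=M\cup(c+M)$. Since
$\theta_M(c)\le\vartheta<1$, the subgroup $M$ has index 2 in $M'$. For $x$ in the
span $V$ of $M'$, consider the real numbers
\[
J_0(x)=\int_M\rho(z)e^{2\pi i\langle x,z\rangle}dz,\qquad
J_1(x)=\int_{c+M}\rho(z)e^{2\pi i\langle x,z\rangle}dz.
\]
By Poisson's formula, $J_0+J_1$ is a positive multiple of $\theta_N$, where
$N=\{x\in V:\langle x,M'\rangle\subset\Z\}$.

Choose $e\in V$ with $\langle e,M\rangle\subset\Z$ and
$\langle e,c\rangle\in\frac12+\Z$. Translation by $e$ preserves $J_0$ and changes
the sign of $J_1$. Since $2e\in N$, inequality (\ref{rsineq}) gives
$\theta_N(x)\theta_N(e)\le\theta_N(x+e)$, that is,
\[
(J_0(x)+J_1(x))(J_0(0)-J_1(0))\le(J_0(x)-J_1(x))(J_0(0)+J_1(0)).
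\]
This simplifies to $J_1(x)\le\theta_M(c)J_0(x)$. Replacing $x$ by $x+e$, we get
$|J_1|\le\theta_M(c)J_0\le\vartheta J_0$. So the function
$\rho\cdot(1_M+\vartheta^{-1}1_{c+M})$ on $M'$ has the nonnegative Fourier
transform $J_0+\vartheta^{-1}J_1$. It is therefore positive definite, and the
claim follows.

Extend $f$ by zero to $\HH$; it remains positive definite. We have
$f\circ\iota'=e^{-\varphi'}r_0$, where $\varphi'=4^{-k-1}\varphi$ and $r_0\ge0$
is invariant under the open subgroup $2Y+\Ker\iota$. Moreover $r_0(0)=1$ and
$r_0(y_0)=\vartheta^{-1}$. Put $r=(1+r_0)/2$. Then $e^{-\varphi'}r$ is positive
definite, and so is its product with $e^{-(\varphi-\varphi')}$.
\end{proof}

If $\varphi$ is admissible, then $\A\iota y=\iota ay$ defines a linear bijection
$\A$ of $\EE$. Indeed, by the symmetry of $a$ and $a^{-1}$, both maps preserve
the linear relations among the vectors $\iota y$. The operator $\A$ is symmetric,
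and $\langle\A w,w\rangle\le0$ on $\EE$.

\begin{lemma}\label{eigen}
If there is a nonzero admissible form, then $\alpha$ has a negative eigenvalue.
\end{lemma}

\begin{proof}
It suffices to find $t<0$ with $(\A-t)\EE\ne\EE$. Indeed, a nonzero linear
functional vanishing on $(\A-t)\EE$, composed with $\iota$, is then the required
$\ell$. If $\A$ has an eigenvector, its eigenvalue $t$ is negative and the
eigenvector is orthogonal to $(\A-t)\EE$.

Suppose that $\A$ has no eigenvector and that $\A-t$ is surjective, hence
bijective, for all $t<0$. We use the dimension count from Dixmier's proof of
Schur's lemma. For $w\ne0$ the uncountably many vectors $(\A-t)^{-1}w$ are
linearly dependent. So $P(\A)w=0$ for a nonzero polynomial $P$. Then $\A$ has a
nonzero finite-dimensional invariant subspace and, being symmetric, an
eigenvector. This is a contradiction.
\end{proof}

If the $\hat\mu_j$ do not vanish and satisfy (\ref{heyde}), then both
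$\psi_j=-\ln|\hat\mu_j|$ and $\chi_j=\arg\hat\mu_j\in\R/2\pi\Z$ are continuous
solutions of
\begin{equation}\label{add}
p_1(u+v)-p_1(u-v)+p_2(u+av)-p_2(u-av)=0,\qquad u,v\in Y.
\end{equation}

\begin{lemma}\label{diff}
Every continuous solution of $(\ref{add})$ satisfies
$\Delta_l\Delta_h\Delta_kp_j=0$ for $l\in\overline{(I+a)Y}$, $h\in\delta Y$,
$k\in2Y$ and $j=1,2$.
\end{lemma}

\begin{proof}
Apply to (\ref{add}) the difference operators in $(u,v)$ with steps
$(ay_1,y_1)$, $(-ay_2,y_2)$ and $(y_3,y_3)$. They annihilate the fourth, third
and second term, and they shift $u+v$ by $(I+a)y_1$, $\delta y_2$ and $2y_3$. For
$p_2$ use the steps $(y_1,y_1)$, $(y_2,-y_2)$ and $(y_3,a^{-1}y_3)$. Continuity
allows us to pass to the closure.
\end{proof}

The last lemma describes the solutions under condition (\ref{ker}) on an
arbitrary group.

\begin{lemma}\label{struct}
Let $K=\{0\}$, let $\hat\mu_1,\hat\mu_2$ be nonvanishing solutions of
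$(\ref{heyde})$, and put $H=4\delta Y$. Then
\[
\hat\mu_j(y)=(x_j,y)e^{-\varphi_j(y)}g_j(y),\qquad
|\hat\mu_1(y)\hat\mu_2(y)|=e^{-\varphi(y)-r(y)},
\]
where $x_j\in X$ and:
\begin{itemize}
\item[\rm(a)] $g_j$ is continuous and $H$-invariant, and $r$ is continuous and
vanishes on $2Y$ and is $2Y$-invariant;
\item[\rm(b)] $\varphi_1,\varphi_2,\varphi$ are forms, and the forms $\varphi$
and $y\mapsto\varphi_j(4\delta y)$ are admissible;
\item[\rm(c)] if $\iota_j:Y\to\HH_j$ is the map determined by $\varphi_j$, then
$\iota_j(H)$ spans a dense subspace of $\HH_j$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: second differences.} Let $p_j$ be $\psi_j$ or $\chi_j$. Since
$(I+a)Y$ is dense, Lemma~\ref{diff} shows that
\begin{equation}\label{const}
\Delta_h\Delta_kp_j\ \text{ is a constant function for }h\in\delta Y,\ k\in2Y.
\end{equation}
Fix $h\in2\delta Y$. The elements $y$ for which $\Delta_y\Delta_hp_j$ is constant
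form a closed subgroup. By (\ref{const}) it contains $2Y$ and $\delta Y$. Hence
it contains $(I+a)Y$ and equals $Y$. Consequently
\[
\beta_j(y,h)=p_j(y+h)-p_j(y)-p_j(h),\qquad y\in Y,\ h\in2\delta Y,
\]
is additive in each argument.

The function $\chi_j$ is odd, so in this case
$\beta_j(y,h)=\beta_j(-y,-h)=-\beta_j(y,h)$. Hence $\beta_j(y,h)=0$ for $h\in H$.
Thus $e^{i\chi_j}$ is a character on $\overline H$. Extend it to a character
$(x_j,\cdot)$ of $Y$. Then $e^{i\chi_j(y)}\overline{(x_j,y)}$ is $H$-invariant.

The function $\psi_j$ is even, so in this case $\beta_j(h,-h)=-2\psi_j(h)$. With
$B_j=\beta_j/2$ we obtain
\begin{equation}\label{B}
\psi_j(y+h)=\psi_j(y)+2B_j(y,h)+B_j(h,h),\qquad y\in Y,\ h\in2\delta Y.
\end{equation}
On $2\delta Y\times2\delta Y$ the function $B_j$ is symmetric, and
$B_j(h,h)=\psi_j(h)\ge0$.

\emph{Step 2: the form $\varphi$.} Put $\psi=\psi_1+\psi_2$. Equation (\ref{add})
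gives $\Delta_{2v}\psi_1(u)=-\Delta_{2av}\psi_2(u+\delta v)$. Hence
\[
\Delta_{2v}\psi(u)=\Delta_{2\delta v}\psi_2(u+2av)-\Delta_{\delta v}\Delta_{2av}\psi_2(u).
\]
By (\ref{const}) the last term does not depend on $u$. Put
$b(u,v)=\frac12B_2(u,2\delta v)$. Then (\ref{B}) yields
\begin{equation}\label{sum}
\psi(u+2v)-\psi(u)-\psi(2v)=4b(u,v),\qquad u,v\in Y.
\end{equation}
Taking $u\in2Y$ shows that the biadditive function $b$ is symmetric. Taking
$u=-2v$ gives $\psi(2v)=4b(v,v)$. So $\varphi(v)=b(v,v)$ is a form, and by
(\ref{sum}) the function $r=\psi-\varphi$ is $2Y$-invariant, with $r(0)=0$.

By (\ref{sum}) we also have $B_1+B_2=b$ on $Y\times2\delta Y$. Therefore
\begin{equation}\label{B12}
B_2(u,2\delta v)=2b(u,v),\qquad B_1(u,2\delta v)=-2b(u,av).
\end{equation}
The expression $B_2(2\delta u,2\delta v)=4b(\delta u,v)$ is symmetric in $u,v$.
Hence $b(au,v)=b(u,av)$. Since $2ay=2y-2\delta y$, formulas (\ref{B}) and
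(\ref{B12}) give
\[
0\le\psi_1(2y)+\psi_2(2ay)=\psi(2y)-8b(y,y)+4b(\delta y,y)=-4b(y,ay).
\]
Thus $\varphi$ is admissible.

\emph{Step 3: the forms $\varphi_j$.} For $h=2\delta v$, (\ref{B12}) gives
\begin{equation}\label{onH}
B_2(h,h)=4\bigl(\varphi(v)+\varphi^+(v)\bigr),\qquad
B_1(h,h)=4\bigl(\varphi(av)+\varphi^+(v)\bigr).
\end{equation}
By (\ref{B12}), (\ref{onH}) and the Cauchy--Schwarz inequality for $b$,
\[
B_j(y,h)^2\le\varphi(y)B_j(h,h),\qquad y\in Y,\ h\in2\delta Y.
\]
This inequality extends to $h\in(2\delta Y)\otimes\R$ by rational approximation.

Let $\HH_j$ be the Hilbert space obtained from $(2\delta Y)\otimes\R$ with the
semidefinite inner product $B_j/\pi$. By the Riesz theorem, for each $y\in Y$
there is a unique $\iota_jy\in\HH_j$ with $\pi\langle\iota_jy,h\rangle=B_j(y,h)$
for all $h\in2\delta Y$. The map $\iota_j$ is additive and extends the natural
map of $2\delta Y$, which gives (c). The function
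$\varphi_j(y)=\pi\|\iota_jy\|^2$ is at most $\varphi(y)$, so it is continuous and
is a form. By (\ref{B}), $\psi_j-\varphi_j$ is $2\delta Y$-invariant. Together
with Step 1 this shows that
$g_j(y)=\hat\mu_j(y)\overline{(x_j,y)}e^{\varphi_j(y)}$ is $H$-invariant.
Finally, the forms $\varphi_j(4\delta v)=4B_j(2\delta v,2\delta v)$ are
admissible by (\ref{onH}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{heq} we may work with equation (\ref{heyde}).

\emph{Sufficiency of} (i). Use the notation of Lemma~\ref{struct}. The admissible
form $\varphi_j(4\delta y)$ does not wind. By (c), this means that
$\Theta_{\iota_j(H)}\equiv1$ on $\HH_j$. Since $e^{-\varphi_j}g_j$ is positive
definite, Lemma~\ref{period} shows that $g_j$ is positive definite. So
$g_j=\hat\nu_j$ for a distribution $\nu_j$ supported in
\[
X_1=A(X,H)=\Ker4(I-\alpha),
\]
and $\mu_j$ is the convolution of $\nu_j$ with a Gaussian distribution.

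Next, the function $e^{-2\varphi}e^{-2r}=|\hat\mu_1\hat\mu_2|^2$ is positive
definite, and the admissible form $y\mapsto2\varphi(2y)$ does not wind. By
Lemma~\ref{period}, applied to the subgroup $2Y$, the function $e^{-2r}$ is
positive definite. Hence it is the characteristic function of a distribution on
$G$. Note that $G\subset X_1$.

Put $q=\varphi-\varphi_1-\varphi_2$, so that $|g_1g_2|=e^{-q-r}$. Since $r=0$ on
$2Y$, we have $4q(y)=q(2y)\ge0$ for all $y$, and $q=0$ on $H$. So $e^{-2q}$ is
the characteristic function of a Gaussian distribution on $X_1$. We conclude that
\[
\nu_1*\nu_2*\bar\nu_1*\bar\nu_2\in\Gamma(X_1)*\M(G).
\]
The group $X_1$ contains no circle. Indeed, a circle $C\subset X_1$ would satisfy
$4C=C$, so $\alpha$ would fix $C$ pointwise, and the element of order 2 in $C$
would belong to $K$. By Lemma~\ref{cramer}, $\nu_j\in\Gamma(X_1)*\M(G)$. Hence
$\mu_j\in\Gamma(X)*\M(G)$.

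\emph{Sufficiency of} (ii). Now $2Y\subset\overline{(I+a)Y}$, so
Lemma~\ref{diff} gives
\begin{equation}\label{third}
\Delta_l\Delta_h\Delta_k\psi_j=0,\qquad k,l\in2Y,\ h\in\delta Y.
\end{equation}
The functions $y\mapsto\psi_j(2\delta y)$ are therefore annihilated by all third
differences. They are also even, nonnegative and zero at the origin, so they are
forms. They satisfy (\ref{add}), so they are admissible, and by
Lemma~\ref{eigen} they vanish. Thus the positive definite function
$|\hat\mu_j|^2$ equals 1 on $2\delta Y$, and $\psi_j$ is $2\delta Y$-invariant.

It follows that for $h\in\delta Y$ the function $f=\Delta_h\psi_2$ is even. Hence
$\Delta_kf(-y-k)=-\Delta_kf(y)$. For $k\in2Y$ the function $\Delta_kf$ is
$2Y$-invariant by (\ref{third}), and $-y-k\equiv y\pmod{2Y}$. So $\Delta_kf=0$.
With $h=\delta v$, $k=2av$ and $y=0$ this reads
\[
\psi_2(v+av)-\psi_2(v-av)=\psi_2(2av).
\]
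Equation (\ref{add}) with $u=v$ now becomes $\psi_1(2v)+\psi_2(2av)=0$. Both
terms are nonnegative, so $|\hat\mu_j|=1$ on $2Y$. Hence $\mu_j$ is supported in
a coset of $G$.

\emph{Necessity.} If neither (i) nor (ii) holds, one of three cases occurs.

1. \emph{There is $x\in K$ with $2x\ne0$.} Put
$\mu_1=\mu_2=\frac23E_0+\frac13E_x$. Since $\alpha x=-x$, equation (\ref{heyde})
holds. As $|\hat\mu_j|\ge1/3$, every Gaussian factor of $\mu_j$ is degenerate.
But $\mu_j$ is not supported in a coset of $G$, so
$\mu_j\notin\Gamma(X)*\M(G)$.

2. \emph{$\{0\}\ne K\subset G$, and $\ell\circ a=t\ell$ with $t<0$, $\ell\ne0$.}
We transplant to $X$ the distributions on $\R\times\Z(2)$ from
\cite[Lemma 2.1]{F20}. Take $x\in K\setminus\{0\}$, so that $\alpha x=x$. Put
$\sigma_1=-t$ and $\sigma_2=1$. Let $N_\sigma$ be the distribution on $X$ with
characteristic function $e^{-\sigma\ell^2}$. It is the image of a normal
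distribution on $\R$, and comparing densities on $\R$ gives
$N_\sigma\le\sqrt2N_{2\sigma}$. Hence
\[
\mu_j=\tfrac12\bigl(N_{2\sigma_j}+\tfrac12N_{\sigma_j}\bigr)
+\tfrac12\bigl(N_{2\sigma_j}-\tfrac12N_{\sigma_j}\bigr)*E_x
\]
is a distribution. Its characteristic function equals $e^{-2\sigma_j\ell(y)^2}$
if $(x,y)=1$, and $\frac12e^{-\sigma_j\ell(y)^2}$ if $(x,y)=-1$. The character
$(x,\cdot)$ takes the same value at the four points $u\pm v$, $u\pm av$, and
$\sigma_1+t\sigma_2=0$. So (\ref{heyde}) holds. The function $\ell$ is unbounded
on $\{y:(x,y)=-1\}$, and the inequality in (\ref{test}) fails at such $y$ when
$|\ell(y)|$ is large.

3. \emph{$K=\{0\}$, and an admissible form $\varphi$ winds.} Take $r$ and $y_0$
from Lemma~\ref{signed}. Put $\varphi_2=\varphi+\varphi^-$ and
$\varphi_1=\varphi_2^+=\varphi+\varphi^+$. The functions $e^{-\varphi_j}r$ are
continuous, positive and positive definite, so they are the characteristic
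functions of distributions $\mu_j$. They satisfy (\ref{heyde}) because $r$ is
$2Y$-invariant. Since
$\hat\mu_j(y_0)^4=r(y_0)^4\hat\mu_j(2y_0)>\hat\mu_j(2y_0)$, (\ref{test}) shows
that $\mu_j\notin\Gamma(X)*\M(G)$.
\end{proof}

\begin{remark}
An automorphism of an ${\boldsymbol a}$-adic solenoid is multiplication by a
rational number. If $K=G\ne\{0\}$, Theorem~\ref{main} says that (H) fails exactly
when this number is negative. This sign condition has to be added to
\cite[Proposition 2.10]{F24}, and the example $\alpha=-3$ given there satisfies
it. For $\alpha=I$ one also has $K=G$, but then symmetry means that
$2(\xi_1+\xi_2)=0$ almost surely, and (H) holds.
\end{remark}

\section{Theorem A is false for the groups containing $\T^2$}

We first put condition (i) into an elementary shape. Let $\Lambda$ be the group
of continuous homomorphisms $Y\to\Z$. The following fact is standard; we recall
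its proof.

\begin{lemma}\label{torus}
The group $X$ contains a largest subgroup $T$ topologically isomorphic to a torus
$\T^\kappa$, $0\le\kappa\le\aleph_0$. It is a topological direct factor of $X$
and is invariant under all topological automorphisms. Moreover
$\Lambda\cong\Z^\kappa$.
\end{lemma}

\begin{proof}
The subgroup $N=\bigcap_{\lambda\in\Lambda}\Ker\lambda$ contains $\R^m\times U$
and is invariant under all topological automorphisms. The discrete countable
group $Y/N$ embeds in a product of copies of $\Z$, so it is free
\cite[Theorem 19.2]{Fu}. Hence $T=A(X,N)$ is a torus and a direct factor, and
$\Lambda={\rm Hom}(Y/N,\Z)$. Every continuous homomorphism $\T\to X$ is adjoint
to an element of $\Lambda$, so its image lies in $T$. Therefore $T$ contains
every torus in $X$.
\end{proof}

\begin{theorem}\label{fintorus}
Let $K=\{0\}$, and suppose that no subgroup of $X$ is topologically isomorphic to
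$\T^{\aleph_0}$. Then {\rm(H)} fails if and only if
\begin{equation}\label{dom}
\lambda^2\le\varphi\quad\text{for some admissible form }\varphi
\text{ and some }\lambda\in\Lambda\setminus\{0\}.
\end{equation}
The ``if'' part holds without the assumption on $X$.
\end{theorem}

\begin{proof}
Let (\ref{dom}) hold. Then $\lambda(y)=\langle e,\iota y\rangle$ for some nonzero
$e\in\HH$. Put $e'=e/\|e\|^2$. A finitely generated $F\subset\iota(Y)$ lies in
the closed group $M=\{z\in{\rm span}(F,e):\langle e,z\rangle\in\Z\}$. Hence
\[
\theta_{\overline F}(e'/2)\le\theta_M(e'/2)=\theta_{\Z e'}(e'/2)<1,
\]
where the strict inequality follows from Poisson's formula. The bound does not
depend on $F$. So $\varphi$ winds, and (H) fails by Theorem~\ref{main}.

Conversely, let (H) fail. Then some admissible form $\varphi$ winds. Put
$\Theta=\Theta_{\iota(Y)}$. The space $\EE$ has at most countable dimension, so
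the theorems of Bochner and Kolmogorov give a random linear functional $W$ on
$\EE$ with $\mathbf Ee^{2\pi iW(w)}=\Theta(w)$. We have $\Theta=1$ on
$\iota(Y)$, which is a countable union of cosets of the subspace $\iota(\R^m)$.
Hence, almost surely, $W$ vanishes on that subspace and $W\circ\iota\in\Lambda$.

Since $\Theta\not\equiv1$, the functional $W$ is nonzero with positive
probability. By Lemma~\ref{torus} the group $\Lambda$ is countable, so
$p=\mathbf P(W\circ\iota=\lambda)>0$ for some $\lambda\ne0$. As $\Theta\ge\rho$,
\[
p\bigl(1-\cos2\pi s\lambda(y)\bigr)\le1-\Theta(s\iota y)\le1-e^{-s^2\varphi(y)},
\qquad s\in\R.
\]
Letting $s\to0$ gives $2\pi^2p\lambda^2\le\varphi$. So (\ref{dom}) holds for a
multiple of $\varphi$.
\end{proof}

If $T\cong\T^n$ with $n$ finite, let $P_\alpha$ be the characteristic polynomial
of the integer matrix that defines $\alpha|_T$, with $P_\alpha=1$ for $n=0$. It
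is also the characteristic polynomial of the operator
$a^*\lambda=\lambda\circ a$ on $\Lambda$.

\begin{corollary}\label{findim}
Let $K=\{0\}$, and suppose that the connected component of zero in $X$ has finite
dimension. Then {\rm(H)} fails if and only if $P_\alpha$ has an irreducible
factor over $\Q$ all of whose roots are real and negative.
\end{corollary}

\begin{proof}
Let $Q$ be such a factor. Choose a nonzero $\lambda\in\Lambda$ with
$Q(a^*)\lambda=0$. The roots of $Q$ are simple, so $\lambda=\ell_1+\dots+\ell_k$,
where the $\ell_i\in\Lambda\otimes\R$ are eigenvectors of $a^*$ with negative
eigenvalues. The form $k\sum\ell_i^2$ is admissible and is at least $\lambda^2$.

Conversely, let (\ref{dom}) hold. By the hypothesis on $X$, the continuous
homomorphisms $Y\to\R$ form a finite-dimensional space. So $\HH=\EE$ is
finite-dimensional and $\A$ is negative definite. Hence
$\lambda=\langle e,\iota(\cdot)\rangle$ is a sum of eigenvectors of $a^*$ with
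negative eigenvalues. The characteristic polynomial of $a^*$ on the rational span
of $\lambda,a^*\lambda,(a^*)^2\lambda,\dots$ is therefore a nonconstant rational
divisor of $P_\alpha$ with negative roots only.
\end{proof}

For $X=\T^2$, condition (\ref{ker}) means that $P_\alpha$ is one of $t^2+t+1$,
$t^2\pm t-1$ and $t^2+3t+1$. Property (H) fails only for the last polynomial. So
the automorphisms used in \cite[Theorem 3.1]{F24} are the only exceptions on
$\T^2$ among those satisfying (\ref{ker}).

In particular, Conjecture 3.4 of \cite{F24} has to be read as a statement about
all automorphisms satisfying (\ref{ker}), and not about a single one. Its wording
also presupposes that such an automorphism exists, which is not the case for
$\T^2\times\Z(2)$, for example. We now prove it.

\begin{theorem}\label{conj}
Let $X$ be a second countable locally compact Abelian group that has a
topological automorphism satisfying $(\ref{ker})$. Property {\rm(H)} holds for
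all such automorphisms if and only if no subgroup of $X$ is topologically
isomorphic to $\T^2$.
\end{theorem}

\begin{proof}
One direction is Theorem~A. For the other, let $\alpha$ satisfy (\ref{ker}) and
let $T\cong\T^\kappa$ with $\kappa\ge2$. We claim that $X\cong\T^n\times X'$,
where $2\le n<\infty$ and $X'$ has a topological automorphism $\alpha'$
satisfying (\ref{ker}).

If $\kappa=\aleph_0$, then $X\cong\T^2\times X$ by Lemma~\ref{torus}, and we take
$\alpha'=\alpha$. If $\kappa$ is finite, take $n=\kappa$, $X'=X/T$, and the
automorphism $\alpha'$ induced by $\alpha$. The injective endomorphism $I+\alpha$
of the finite-dimensional torus $T$ is surjective. So $(I+\alpha)x\in T$ implies
$x\in T$, and $I+\alpha'$ is injective. This proves the claim.

The polynomials $t^2+3t+1$ and $t^3+5t^2+6t+1$ take the value $1$ at $0$ and the
value $-1$ at $-1$. All their roots are negative; for the cubic, note that its
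values at $-2$ and $-4$ are $1$ and $-7$. Write $n$ as a sum of twos and threes.
Let $\beta$ be the automorphism of $\T^n$ given by the block diagonal matrix made
of the corresponding companion matrices. Then $\det(I+\beta)=\pm1$, and (H) fails
for $(\T^n,\beta)$ by Corollary~\ref{findim}.

The automorphism $\beta\times\alpha'$ of $X$ satisfies (\ref{ker}). A
counterexample on $\T^n$ remains one on $X$, because the projection $X\to\T^n$
maps $\Gamma(X)*\M(G)$ into the corresponding class on $\T^n$.
\end{proof}

\section{The elementary criteria are false in infinite dimension}

The first example shows that Corollary~\ref{findim} needs $X$, and not merely
$T$, to be finite-dimensional. So (H) is not determined by the action of $\alpha$
on the largest torus.

\begin{proposition}
There are a compact connected group $X$ with $T\cong\T^2$ and an automorphism
$\alpha$ with $K=\{0\}$ and $P_\alpha(t)=t^2+t+1$ for which {\rm(H)} fails.
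\end{proposition}

\begin{proof}
Let $\zeta=e^{2\pi i/3}$, and let $Y$ be the discrete group
\[
Y=\bigl\{f\in\Q[t,t^{-1},(1+t)^{-1}]:f(\zeta)\in\Z[\zeta]\bigr\}.
\]
Let $a$ be multiplication by $t$. Since $\zeta$ and $1+\zeta$ are units of
$\Z[\zeta]$, both $a$ and $I+a$ are automorphisms. The kernel of
$f\mapsto f(\zeta)$ is divisible. Hence $\Lambda={\rm Hom}(\Z[\zeta],\Z)$, so
that $T\cong\T^2$ and $P_\alpha=t^2+t+1$.

The function $\Phi(z)=\exp(-z^{1/4}-z^{-1/4}-(1+z)^{-1/4})$, with principal
branches, is holomorphic and has no zeros on $\mathbb C\setminus(-\infty,0]$. It
satisfies
\[
|\Phi(z)|\le p(z):=\exp\Bigl(-\tfrac1{\sqrt2}\bigl(|z|^{1/4}+|z|^{-1/4}+|1+z|^{-1/4}\bigr)\Bigr).
\]
The form $\varphi(f)=\int_{-\infty}^0f(t)^2p(t)\,dt$ is finite on $Y$ and
admissible. Apply Cauchy's formula to $f\Phi$ along the two sides of the cut. We
get $|f(\zeta)|\le C\int_{-\infty}^0|f|p\,dt\le C'\varphi(f)^{1/2}$. So
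(\ref{dom}) holds for $\lambda(f)=f(\zeta)+f(\bar\zeta)$ and a multiple of
$\varphi$.
\end{proof}

The second example shows that winding in Theorem~\ref{main} cannot be replaced
by (\ref{dom}). We use Helson's theorem: if the Fourier coefficients of a complex
measure on the circle take finitely many values, then they agree with a periodic
sequence outside a finite set. For the values $0$ and $1$ see
\cite[3.1.6]{Ru}; the general case follows by applying interpolation polynomials
to the measure.

\begin{proposition}
The group $\T^{\aleph_0}$ has an automorphism with $K=\{0\}$ for which both
{\rm(H)} and $(\ref{dom})$ fail.
\end{proposition}

\begin{proof}
Let $R$ be the ring of rational functions generated by $z$, $z^{-1}$ and all
$(z^N-1)^{-1}$, $N\ge1$. Laurent expansion at $0$ embeds the countable group $R$
in $\Z^\Z$, so $R$ is free. Hence the discrete group $Y=R\oplus R$ is the
character group of $\T^{\aleph_0}$. Using the unit $u=(1+z)/(1-z)$ of $R$, put
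\[
a=-\begin{pmatrix}1&u\\-u&1-u^2\end{pmatrix}.
\]
Then $\det a=1$, $\det(I+a)=u^2$ and $a^{-1}(I+a)^2=u^2I$. In particular $a$ and
$I+a$ are automorphisms of $Y$, and $K=\{0\}$.

\emph{Condition $(\ref{dom})$ fails.} Let $\varphi$ be admissible, and let
$\lambda\in\Lambda$ satisfy $\lambda^2\le\varphi$. Multiplication by
$u^2=a^{-1}(I+a)^2$ is symmetric and nonpositive with respect to $\varphi$. For
$v=z+z^{-1}$ we have
\[
4(v-2)^{-1}=u^2-1,\qquad v^2-4=u^2(v-2)^2.
\]
So multiplication by $v$ is symmetric and $\varphi(vy)\le4\varphi(y)$. It
therefore induces a self-adjoint operator of norm at most 2 on $\HH$.

Since $\lambda$ extends to a bounded functional on $\HH$, the spectral theorem
applies. For each $y\in Y$ it gives a unique finite real measure $\tau_y$ on the
circle, invariant under $z\mapsto\bar z$, such that
$\int Q(v)\,d\tau_y=\lambda(Q(v)y)$ for all integer polynomials $Q$. The Fourier
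coefficients of $2\tau_y$ are the integers $\lambda((z^n+z^{-n})y)$, and they are
bounded. By Helson's theorem, $\tau_y$ is the sum of a measure on the $N$th roots
of unity, for some $N$, and a measure whose density is a trigonometric
polynomial.

Now $d=2-z^N-z^{-N}$ is a unit of $R$ and an integer polynomial in $v$. Hence
$\tau_y=d^k\tau_{d^{-k}y}$ for every $k\ge1$. So $\tau_y$ has no atoms at the
$N$th roots of unity, and its density vanishes there to infinite order. Thus
$\tau_y=0$ and $\lambda(y)=0$.

\emph{An admissible form winds.} Let $dm$ be normalized Lebesgue measure on the
circle, and put
\[
p(z)=C\exp\Bigl(-\sum_{N\ge1}2^{-N}|z^N-1|^{-1/2}\Bigr).
\]
The function $\ln p$ is integrable, and we choose $C$ so that
$\int\ln p\,dm=\ln4$. We have $R\subset L^2(p\,dm)$, which we regard as a real
Hilbert space. On the circle $\bar u=-u$, so the matrix $-a$ is Hermitian and
positive definite there. Hence the form
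$\varphi(y_1,y_2)=\pi\int(|y_1|^2+|y_2|^2)p\,dm$, where $y_1,y_2\in R$ are the
coordinates of an element of $Y$, is admissible. The two copies of $R$ are
orthogonal, so it suffices to prove that $\Theta_R\not\equiv1$ on the line
spanned by the function $\mathbf1$.

We need a bound for the covolume of a lattice $L$ with basis $e_1,\dots,e_n$. Put
\[
M_j=L+\R e_1+\dots+\R e_j,\qquad
J_j=\int_{[0,1]^j}\sum_{x\in L}\rho(x+s_1e_1+\dots+s_je_j)\,ds.
\]
Then $J_0\ge1$, $J_n=1/{\rm covol}(L)$ and
$J_j/J_{j-1}=\int_0^1\theta_{M_{j-1}}(se_j)\,ds$. By Lemma~\ref{rs},
\begin{equation}\label{covol}
\frac1{{\rm covol}(L)}\ge\prod_{j=1}^n\int_0^1\theta_L(se_j)\,ds.
\end{equation}

Suppose that $\Theta_R(s\mathbf1)=1$ for all $s$. By monotone convergence there
is a finitely generated $F\subset R$ with
$\int_0^1\theta_F(s\mathbf1)\,ds\ge3/4$. Choose a product $q$ of polynomials
$z^N-1$ such that $qF\subset\Z[z,z^{-1}]$. For large $n$ consider the lattice
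\[
L_n=\{Q/q:Q\in\Z[z],\ \deg Q<n\}.
\]
It has a basis consisting of $z^k/q$, $0\le k<\deg q$, and $z^k$,
$0\le k<n-\deg q$.

Multiplication by $z$ is an isometry, and $z^kF\subset L_n$ for all
$k\in[0,n-\deg q)$ with a bounded number of exceptions. So all but a bounded
number of the factors in (\ref{covol}) are at least $3/4$. The remaining factors
are bounded below, because $\theta_{L_n}\ge\rho$ and each basis vector has norm
$\|\mathbf1\|$ or $\|1/q\|$. Hence ${\rm covol}(L_n)\le C'(4/3)^n$.

On the other hand $\int\ln|q|\,dm=0$, and $\int\ln|Q|\,dm\ge0$ for every monic
real polynomial $Q$. Jensen's inequality then gives
$\|Q/q\|^2\ge\exp\int\ln p\,dm=4$. Orthogonalizing the basis $z^k/q$,
$0\le k<n$, we obtain ${\rm covol}(L_n)\ge2^n$. For large $n$ this is a
contradiction. So $\varphi$ winds, and (H) fails by Theorem~\ref{main}.
\end{proof}

\end{document}
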